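\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,url}

\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\ASL}{ASL}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\PGaL}{\operatorname{P\Gamma L}}
\newcommand{\defi}[1]{\textsl{\textsf{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

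\begin{document}

\title[$x+x^p+x^{p^2}$ and its disguises]{$x+x^p+x^{p^2}$ and its disguises:\\ {\small Galois groups of sparse systems in positive characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sparse system consists of $n$ Laurent polynomial equations in $n$ unknowns with prescribed monomials and generic coefficients. Over the complex numbers its Galois group is symmetric, unless the system breaks into smaller ones. We study these groups in characteristic $p$. When the exponents of each equation satisfy at least three independent affine relations and there are more than $24$ roots, we determine exactly when the Galois group of an irreducible reduced system contains the alternating group. The exceptions are systems of additive polynomials written in monomial coordinates, and their groups are affine or projective linear groups over a finite field. Under much weaker assumptions the same systems are the only obstruction to triple transitivity.
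\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The subject of this paper is the Galois group of a general sparse system over an algebraically closed field $K$ of characteristic $p>0$. Let $M=\Z^n$ be the character lattice of the torus $T=\G_m^n$, and let $\calA=(A_1,\dots,A_n)$ be a tuple of nonempty finite subsets of $M$, called \defi{supports}. The \defi{general sparse system} attached to $\calA$ is
\[ f_1=\dots=f_n=0, \qquad f_i=\sum_{a\in A_i}c_{i,a}x^a, \]
where the coefficients $c_{i,a}$ are independent variables. Put $F=K(c_{i,a})$. The roots form a finite set $\Omega\subset T(\overline F)$, whose size we denote by $N$. The \defi{Galois group} $G_\calA$ is the image of $\Aut(\overline F/F)$ in the symmetric group $\Sym(\Omega)$.

Let $M_i\subset M$ be the lattice generated by the differences of elements of $A_i$, and let $M_I=\sum_{i\in I}M_i$. The tuple $\calA$ is \defi{irreducible} if $\rk M_I>\#I$ for every nonempty proper subset $I\subset\{1,\dots,n\}$. It is \defi{reduced} if the index of $M_1+\dots+M_n$ in $M$ is a power of $p$, possibly $1$. If a system has roots and violates one of these conditions, then it contains a smaller square system or is pulled back from a quotient of $T$. We assume throughout that $\calA$ is irreducible and reduced. Over the complex numbers, Esterov \cite{Esterov} proved that the Galois group of such a system is the symmetric group. The survey of Sottile and Yahl \cite{SottileYahl} raises the question of what happens over other fields.

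In characteristic $p$ there is a visible obstruction: the roots of an additive polynomial form a vector space. We call a subset of $M_\Q=M\otimes\Q$ \defi{$p$-linear} if it is contained in
\[ \{0\}\cup\{p^re_j : r\in\Z,\ 1\leqslant j\leqslant n\} \]
for some basis $e_1,\dots,e_n$ of $M_\Q$. The tuple $\calA$ is \defi{additive} if there are vectors $b_i\in M_\Q$ such that $\bigcup_i(A_i+b_i)$ is $p$-linear. Since the basis and the translations are only rational, additivity can be well hidden. For instance, if $q$ is a power of $p$, then two equations in the monomials
\[ 1,\quad y,\quad y^{q+1},\quad x,\quad x^qy,\quad x^{q^2}y^{q+1} \]
form an additive system. To see this, substitute $x=X_2/X_1$, $y=X_1^{q-1}$ and multiply by $X_1$.

The \defi{excess} of a finite set $A\subset M_\Q$ is $e(A)=\#A-\dim A-1$, the number of independent affine relations among its points. Our main result says that additivity is the only obstruction once each support has excess at least $3$.

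\begin{theorem}[Main Theorem]\label{main}
Suppose $e(A_i)\geqslant 3$ for all $i$ and $N>24$. Then $G_\calA$ contains the alternating group $\Alt(\Omega)$ if and only if $\calA$ is not additive.
\end{theorem}

The theorem holds for all $n$ and all $p$, including $p=2$, and the bound $3$ cannot be lowered (Remark \ref{sharp}). In the exceptional cases the roots are the points of a finite geometry, and the Galois group is close to its full linear group.

\begin{theorem}\label{additive}
Suppose $\calA$ is additive and $N\geqslant 2$. Then there are an integer $d$ and a power $q$ of $p$ such that either $\Omega\simeq\F_q^d$ and $G_\calA\subset\AGL_d(q)$, or $\Omega\simeq\PP^{d-1}(\F_q)$ and $G_\calA\subset\PGL_d(q)$. If moreover $N>24$ and $e(A_i)\geqslant1$ for all $i$, then $G_\calA$ contains $\ASL_d(q)$ or $\PSL_d(q)$ respectively.
\end{theorem}

Much of Theorem \ref{main} survives when just one equation is long and the others are arbitrary.

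\begin{theorem}\label{short}
Suppose $N\geqslant3$ and one of the following holds:
\begin{enumerate}
\item some support has excess at least $2$ and has no $p$-linear translate;
\item $\calA$ is not additive, and the lattices $M_i$ with $e(A_i)\geqslant2$ together span $M_\Q$.
\end{enumerate}
Then $G_\calA$ is $3$-transitive. In particular, if $N>24$, then $G_\calA\supset\Alt(\Omega)$ unless $N$ is a power of $2$ or $N-1$ is a prime power.
\end{theorem}

For example, (2) applies to every nonadditive system in which one equation has an $n$-dimensional Newton polytope and at least $n+3$ monomials.

Esterov's proof follows the method of Harris \cite{Harris}: the group is doubly transitive, and a system with a single double root supplies a transposition. The difficulty in characteristic $p$ is that a transposition need not exist, even when the group is large (Remark \ref{alternating}). The earlier results in positive characteristic that we know of concern curves and polynomials in one variable. Trinomials were studied by Cohen \cite{Cohen} and classified by Kadets \cite{Kadets}, and the projective examples in one variable are the projective polynomials of Abhyankar \cite{Abhyankar}. Rathmann \cite{Rathmann} and Kadets \cite{Kadets} computed the monodromy of hyperplane sections for smooth and for nonstrange space curves by combining multiple transitivity with the classification of finite simple groups. Hashimoto and Kadets \cite{HashimotoKadets} used this technique for Fano schemes, deducing transitivity on tuples of solutions from the independence of the linear conditions that they impose. We use it in the same form. The curves cut out by sparse systems can be strange, however, and the conditions can be dependent. Most of our work consists of recovering the supports from such a dependence.

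Our results do not cover every tuple. We do not decide between the alternating and the symmetric group, and we do not list the $3$-transitive exceptions allowed by Theorem \ref{short}. If all supports have excess at most $1$, as for systems of trinomials, we prove only double transitivity.

Section \ref{S:setup} fixes notation and states the results from group theory that we need. Section \ref{S:double} contains the dimension counts. In Section \ref{S:secants} we study general secant lines and planes of toric varieties. Theorems \ref{main}, \ref{short}, and \ref{additive} are proved in Sections \ref{S:main}, \ref{S:short}, and \ref{S:additive} respectively.

\section{Setup and outline of the argument}\label{S:setup}

All points have coordinates in an algebraically closed field $\U\supset F$ of infinite transcendence degree over $K$. Any $K$-isomorphism between subfields of finite transcendence degree extends to an automorphism of $\U$. A point $x\in T(\U)$ is a homomorphism $M\to\U^\times$, $a\mapsto x^a$. When we write $x^b$ with $b\in M_\Q$, we have chosen an extension of this homomorphism to $M_\Q$. Another choice changes $x^b$ by a root of unity.

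For a finite set $A\subset M$ put $x_A=(x^a)_{a\in A}\in\U^A$. If $S=(x_1,\dots,x_k)$ is a tuple of points of $T$, let $r_i(S)$ be the rank of the vectors $(x_1)_{A_i},\dots,(x_k)_{A_i}$. This is the number of linear conditions that vanishing on $S$ imposes on $f_i$. We say that $S$ is \defi{free} if $r_i(S)=k$ for all $i$.

We use two consequences of the classification of finite simple groups.

\begin{theorem}[see {\cite[Sections 7.3 and 7.4]{Cameron}}]\label{CFSG}
Let $G$ be a $3$-transitive permutation group of degree $N>24$ that does not contain the alternating group. Then either $N=2^d$ and $G=\AGL_d(2)$, or $N=q+1$ for a prime power $q$ and $\PSL_2(q)\subset G\subset\PGaL_2(q)$. In particular $G$ is not $4$-transitive.
\end{theorem}

\begin{theorem}[Kantor \cite{Kantor}]\label{Kantor}
A finite simple matroid of rank at least $3$ whose automorphism group is transitive on ordered bases is one of the following:
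\begin{enumerate}
\item a uniform matroid;
\item a projective or affine space over a finite field, or a truncation of one;
\item the matroid of one of the Steiner systems $S(3,6,22)$, $S(4,7,23)$, $S(5,8,24)$;
\item the rank $3$ matroid of the Hermitian unital with $65$ points.
\end{enumerate}
\end{theorem}

We refer to flats of rank $2$ and $3$ as lines and planes.

The argument runs as follows. Free $k$-tuples of roots form a single Galois orbit. Thus, if $G_\calA$ is not $4$-transitive, the vector $t_{A_i}$ of some root $t$ is a linear combination of the vectors of two or three generic points. Using Theorem \ref{Kantor} we show that the coefficients of this combination satisfy a multiplicative functional equation, so they are monomials. Affine relations in $A_i$ then become multiplicative relations among binomials or trinomials. By unique factorization, all of these come from the Frobenius map.

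\section{Dimension counts and double transitivity}\label{S:double}

Write $c=(c_{i,a})$ and $E=\sum_i\#A_i$. For a tuple $S$ of points of $T$, let $L_S$ be the linear space of systems with supports $\calA$ that vanish on $S$. It is defined over $K(S)$ and has dimension $E-\sum_ir_i(S)$.

\begin{lemma}\label{count}
The set $\Omega$ is finite and contains all roots in $T(\U)$. If $S$ is a tuple of roots, then $c$ is a generic point of $L_S$ over $K(S)$, and
\[ \trdeg_KK(S)=\sum_{i=1}^nr_i(S). \]
\end{lemma}
\begin{proof}
If $x\in T(\U)$ is a root, then $\trdeg_KK(x,c)\leqslant n+(E-n)=E$. Hence every root is algebraic over $F$, and the scheme of roots is finite.

Let $c'$ be a generic point of $L_S$ over $K(S)$. Then $(S,c)$ is a specialization of $(S,c')$ over $K$. In particular the coordinates of $c'$ are algebraically independent over $K$, so $S$ is algebraic over $K(c')$ by the first paragraph. Thus $K(S,c')$ and $K(S,c)$ both have transcendence degree $E$, and the specialization is an isomorphism. Both claims follow.
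\end{proof}

\begin{corollary}\label{free}
A free $k$-tuple of roots is a generic point of $T^k$ over $K$. Any two free $k$-tuples of roots are conjugate under $G_\calA$.
\end{corollary}
\begin{proof}
If $S$ and $S'$ are free, they have transcendence degree $kn$, so there is an isomorphism $K(S)\to K(S')$ taking $S$ to $S'$. By Lemma \ref{count} it extends to an isomorphism $K(S,c)\to K(S',c)$ that fixes $c$.
\end{proof}

The next statement is proved by Esterov \cite{Esterov} in characteristic zero.

\begin{proposition}\label{2-trans}
Any two distinct roots form a free pair. In particular $G_\calA$ is doubly transitive if $N\geqslant2$.
\end{proposition}
\begin{proof}
Let $x\neq y$ be roots and let $I=\{i:r_i(x,y)=1\}$. The characters in $M_I$ are trivial on $y/x$, so Lemma \ref{count} gives
\[ 2n-\#I=\trdeg_KK(x,y)\leqslant2n-\rk M_I. \]
Since $\calA$ is irreducible, $I$ is empty or equals $\{1,\dots,n\}$. In the second case $y/x$ has $p$-power order because $\calA$ is reduced, and so $x=y$.
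\end{proof}

We also need to vary one equation at a time. Let $F_i$ be the algebraic closure of the field generated over $K$ by the coefficients of all $f_j$ with $j\neq i$. The space $L_S$ is a product with one factor for each equation, so Lemma \ref{count} gives
\begin{equation}\label{relative}
\trdeg_{F_i}F_i(S)=r_i(S) \tag{$\star$}
\end{equation}
for every tuple of roots $S$. It also shows that $f_i$ is generic over $F_i(S)$ among the polynomials with support $A_i$ that vanish on $S$.

The first part of the following lemma is a case of Khovanskii's irreducibility theorem \cite{Khovanskii}, which Zhizhin \cite{Zhizhin} extended to all characteristics. We include the short proof.

\begin{lemma}\label{curve}
For each $i$ there is an irreducible curve $C_i\subset T$ over $F_i$ such that every root is a generic point of $C_i$ over $F_i$. The triples of roots with $r_i=3$ form at most one orbit of $G_\calA$.
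\end{lemma}
\begin{proof}
Let $x$ be a root. By \eqref{relative} its locus $C_i$ over $F_i$ is an irreducible curve. Let $x'$ be a generic point of $C_i$ over $F_i(x)$. Let $c'$ be the tuple of the $E'=E-\#A_i$ coefficients of the $f_j$ with $j\neq i$, and put $I=\{j\neq i:r_j(x,x')=1\}$. Then
\[ E'+2=\trdeg_KK(x,x',c')\leqslant(2n-\rk M_I)+\bigl(E'-2(n-1)+\#I\bigr). \]
Irreducibility forces $I=\emptyset$, and equality holds. So $(x,x')$ is generic in $T^2$, and $c'$ is generic among the coefficients of equations vanishing at $x$ and $x'$. If $y\neq x$ is a root, the same is true for $(x,y)$ by Lemma \ref{count} and Proposition \ref{2-trans}. Hence an automorphism of $\U$ over $K(c')$ takes $(x,x')$ to $(x,y)$. It preserves $F_i$, so $x$ and $y$ have the same locus over $F_i$.

By \eqref{relative}, a triple of roots with $r_i=3$ is a generic point of $C_i^3$ over $F_i$, and $f_i$ is generic among the polynomials vanishing on it. Any two such triples are therefore conjugate over $F$.
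\end{proof}

\section{Secants of toric varieties}\label{S:secants}

Let $A\subset M$ be a finite set. Let $M_A$ be the lattice generated by its differences, and let $T_A$ be the torus with character lattice $M_A$. The map $x\mapsto[x_A]$ embeds $T_A$ in $\PP^{\#A-1}$. The closure of the image is a nondegenerate variety $X_A$ of codimension $e(A)$. In characteristic zero, the span of $k\leqslant e(A)$ general points of $X_A$ contains no other point of $X_A$. In this section we show that in characteristic $p$ the extra points have a very special form. We start with the functional equation.

\begin{lemma}\label{functional}
Let $u,v$ be independent generic points of $T_A$ over $K$. Suppose $w_1,w_2,w_3\in\U^\times$ are algebraic over $K(u)$, $K(v)$, $K(uv)$ respectively, and $w_1w_2w_3\in K$. Then $w_1\in K^\times u^b$ and $w_2\in K^\times v^b$ for some $b\in M_A\otimes\Q$.
\end{lemma}
\begin{proof}
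The fields $\overline{K(u)}$ and $\overline{K(v)}$ are linearly disjoint over $K$. So any automorphism $\sigma$ of $\overline{K(u)}$ over $K(u)$ extends to an automorphism of $\U$ that fixes $\overline{K(v)}$. The element $\sigma(w_1)/w_1=w_3/\sigma(w_3)$ is algebraic over both $K(u)$ and $K(uv)$, hence lies in $K$. Taking norms, and arguing in the same way with $w_2$, we find $m\geqslant1$ and rational functions $\varphi_1,\varphi_2$ on $T_A$ with $w_1^m=\varphi_1(u)$ and $w_2^m=\varphi_2(v)$.

The product $\varphi_1(u)\varphi_2(v)$ is algebraic over $K(uv)$, which is algebraically closed in $K(u,v)$. So the product is invariant under $(u,v)\mapsto(ug,vg^{-1})$ for all $g\in T_A(K)$. Hence the divisors of $\varphi_1$ and $\varphi_2$ are invariant under all translations, and therefore zero. It follows that $\varphi_1$ and $\varphi_2$ are monomials, and invariance shows that their exponents agree.
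\end{proof}

\begin{proposition}\label{secant}
Let $k\in\{2,3\}$ and suppose $e(A)\geqslant k$. Let $x_1,\dots,x_k$ be independent generic points of $T$ over $K$. Suppose $t\in T(\U)$ is such that $t_A$ is a linear combination of $(x_1)_A,\dots,(x_k)_A$ with nonzero coefficients. Then there are $b\in M_\Q$ and $\zeta_1,\dots,\zeta_k\in K^\times$ such that $t_A$ is proportional to
\[ \bigl(\zeta_1x_1^{a+b}+\dots+\zeta_kx_k^{a+b}\bigr)_{a\in A}. \]
\end{proposition}
\begin{proof}
We may translate $A$ into $M_A$ and replace $T$ by $T_A$. Consider the general system of $\dim A$ equations on $T_A$, all with support $A$. It is irreducible and reduced. Its set of roots $\Gamma$ is the intersection of $X_A$ with a generic linear space of dimension $e(A)$, and $\Gamma$ spans this linear space. Indeed, a general hyperplane section of a nondegenerate integral variety $X$ of positive dimension is reduced, and is irreducible if $\dim X\geqslant2$, by Bertini's theorem. It spans the hyperplane because $H^1(\mathcal I_X)=0$.

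The vectors $x_A$, $x\in\Gamma$, therefore define a simple matroid on $\Gamma$ of rank $e(A)+1\geqslant k+1$. Its independent tuples are exactly the free tuples. By Corollary \ref{free} they are generic, and Theorem \ref{Kantor} applies to $\Gamma$. After an automorphism of $\U$ over $K$ we may assume that $x_1,\dots,x_k\in\Gamma$. Every point of $T_A$ in the span of points of $\Gamma$ belongs to $\Gamma$. In particular $t\in\Gamma$.

We will use the following observation several times. Let $x,y,z\in\Gamma$ be independent. Only finitely many pairs $(w,w')$ have the property that $x_A+wy_A+w'z_A$ represents a point of $T_A$. Dividing the coordinates by those of $x_A$, we see that this finite set is stable under $\Aut(\U/K(y/x,z/x))$. So $w$ and $w'$ are algebraic over $K(y/x,z/x)$. Similarly, if $x_A+wy_A$ represents a point of $T_A$, then $w$ is algebraic over $K(y/x)$.

\emph{The case $k=2$.} Write $x,y$ for $x_1,x_2$. The line $xy$ of $\Gamma$ has a third point $t$. By Theorem \ref{Kantor}, either the planes of $\Gamma$ are projective planes, or they are affine planes over $\F_q$ with $q\geqslant3$, or $\Gamma$ is a rank $3$ truncation of a space with such planes, or $\Gamma$ is the unital.

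We first exclude the unital. The points of the line $xy$ are algebraic over $K(x,y)$, while every other point of $\Gamma$ is generic over $\overline{K(x,y)}$. The proof of Corollary \ref{free}, carried out over $\overline{K(x,y)}$, shows that the pointwise stabilizer of the line is transitive on its complement. In the unital this complement has $60$ points. The automorphism group of the unital is $\operatorname{P\Gamma U}_3(4)$ \cite{ONan}, in which the stabilizer of two points has order $60$ and moves the other three points of their line. So the pointwise stabilizer of a line is too small.

In the remaining cases $\Gamma$ is the point set of a projective or affine space, with its usual lines. Choose $z\in\Gamma$ off the line $xy$, and work in the projective or affine plane $\Pi$ generated by $x,y,z$. We use coordinates with respect to $x_A,y_A,z_A$. Consider points of $\Pi$
\[ t=(1,w_1,0),\qquad t'=(0,1,w_2),\qquad t''=(w_3,0,1) \]
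on the three sides of the triangle, different from the vertices. The elements $w_1,w_2,w_3$ are algebraic over $K(y/x)$, $K(z/y)$, $K(z/x)$ respectively. By Lemma \ref{functional} it is enough to choose $t'$ and $t''$ so that $\tau=w_1w_2w_3$ lies in $K$.

Suppose $\Pi$ is projective, or affine with $q\geqslant4$. Then some line of $\Pi$ through $t$ contains no vertex and is parallel to no side. Let $t'$ and $t''$ be its intersections with the other two sides. Collinearity gives $\tau=-1$.

Suppose $\Pi$ is the affine plane over $\F_3$, with $x,y,z$ at $(0,0),(1,0),(0,1)$. Then $t,t',t''$ are at $(2,0),(2,2),(0,2)$. The lines $tt'$ and $yt''$ meet at $(2,1)$, the lines $t't''$ and $zt$ meet at $(1,2)$, and these two points are collinear with $x$. In our coordinates they are
\[ (w_2w_3,\ 1+\tau,\ w_2)\qquad\text{and}\qquad(w_3,\ w_1w_3,\ 1+\tau). \]
Collinearity with $(1,0,0)$ gives $(1+\tau)^2=\tau$, so again $\tau\in K$.

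\emph{The case $k=3$.} Write $x,y,z$ for $x_1,x_2,x_3$, and let $t_A$ be proportional to $x_A+wy_A+w'z_A$. The matroid has rank at least $4$ and has a plane with more than three points. So it is a possibly truncated projective or affine space, or it is $S(3,6,22)$.

Choose $z'\in\Gamma$ outside the plane $xyz$. The planes $xyz'$ and $ztz'$ of $\Gamma$ have a common point $t'\neq z'$. For a projective or affine space, this is because they are intersecting planes in a $3$-dimensional subspace. For $S(3,6,22)$, it is because the blocks through $z'$ give the lines of a projective plane on the other $21$ points.

In $\PP^{\#A-1}$ the spans of these two planes are distinct, and both contain $z'_A$ and $x_A+wy_A$. So they meet in the line through these two points, and $t'_A$ is proportional to $x_A+wy_A+w''z'_A$ for some $w''$. Thus $w$ is algebraic over $K(y/x,z'/x)$ as well as over $K(y/x,z/x)$. Since $x,y,z,z'$ are independent generic points, $w$ is algebraic over $K(y/x)$.

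By symmetry, $w'/w$ is algebraic over $K(z/y)$ and $1/w'$ is algebraic over $K(z/x)$. The product of these three elements is $1$. Lemma \ref{functional} gives $w\in K^\times(y/x)^b$ and $w'\in K^\times(z/x)^b$, as required.
\end{proof}

\begin{remark}
The principle that finite geometries of generic points come from additive polynomials is familiar from the work of Evans and Hrushovski \cite{EvansHrushovski} on algebraic matroids. We do not use their results. Here the action of the torus leads directly to an explicit formula.
\end{remark}

\section{Main Theorem}\label{S:main}

We first show that a dependence in one sufficiently long equation spreads to the whole system.

\begin{lemma}\label{spread}
Let $k\in\{2,3\}$, and suppose that all $k$-tuples of distinct roots are free. Let $S=(x_1,\dots,x_k)$ and $t$ be $k+1$ distinct roots such that $r_i(S,t)=k$ for some $i$ with $e(A_i)\geqslant k$. Then for every $j$ the vector $t_{A_j}$ is a linear combination of $(x_1)_{A_j},\dots,(x_k)_{A_j}$ with nonzero coefficients.
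\end{lemma}
\begin{proof}
Since $k$-tuples are free, any dependence among $k+1$ distinct roots has nonzero coefficients. So we only need to exclude $r_j(S,t)=k+1$. In that case $t$ is transcendental over $F_j(S)$ by \eqref{relative}. Let $m\in M_i$. By Proposition \ref{secant}, $t^m$ is algebraic over $K(S)$. As $F_j(t)$ has transcendence degree $1$ over $F_j$, this forces $t^m\in F_j$. Hence all characters in $M_i$ are constant on the curve $C_j$ of Lemma \ref{curve}. This curve contains $\Omega$, so we contradict Proposition \ref{2-trans}.
\end{proof}

In the situation of Lemma \ref{spread}, put $s=t/x_1$ and $y_l=x_l/x_1$. Consider a support of excess at least $k$, and let $A$ be its translate by the vector $b$ of Proposition \ref{secant}. After rescaling the $\zeta_l$, the proposition says that
\begin{equation}\label{shape}
s^a=\kappa\,h_a\quad\text{for all }a\in A,\qquad\text{where }h_a=1+\sum_{l=2}^k\zeta_ly_l^a,
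\end{equation}
and $\kappa\in\U^\times$ does not depend on $a$. The constants $\kappa$ and $\zeta_l$ may depend on the support.

Fix a lattice $M'\subset M_\Q$ containing $M$ and all the translated supports under consideration. Since the $y_l$ are independent generic points, the elements $y_l^m$, $m\in M'$, generate a Laurent polynomial ring $R$ over $K$. Polynomials of the form $h_a$, with any nonzero constants $\zeta_l$, have the following two properties.
\begin{enumerate}
\item[(P1)] If $a\neq0$, then $h_a$ is not a unit of $R$, and all its prime factors have the same multiplicity $\mu_a$, which is a power of $p$.
\item[(P2)] If $a$ and $a'$ are linearly independent, then $h_a$ and $h_{a'}$ are coprime.
\end{enumerate}
For (P1), write $a=\mu_aa_0$ with $\mu_a$ a power of $p$ and $a_0\in M'\setminus pM'$. Then $h_a$ is the $\mu_a$-th power of a polynomial of the same form with exponent $a_0$. This polynomial is squarefree, since one of its partial derivatives is a unit. For (P2), each component of the hypersurface $h_a=0$ is invariant under translating any $y_l$ by the identity component of the kernel of $a$. A common component of $h_a=0$ and $h_{a'}=0$ would be invariant under all translations. Note also that if $0\in A$ in \eqref{shape}, then $h_0$ is a nonzero constant.

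\begin{lemma}\label{linear}
Let $B\subset M'$ be finite, and for each $a\in B$ let a nonzero polynomial $h_a$ of the above form be given. Suppose that for every prime $P$ of $R$ the function $a\mapsto\ord_Ph_a$ on $B$ extends to a linear function on $M_\Q$. Then $B$ is $p$-linear.
\end{lemma}
\begin{proof}
Let $a\in B$ be nonzero and let $P$ divide $h_a$. The corresponding linear function is nonzero at $a$, and by (P2) it vanishes at all points of $B$ outside the line $\Q a$. So the lines spanned by the nonzero points of $B$ are linearly independent. The function takes nonzero values at the nonzero points of $B\cap\Q a$, and by (P1) these values are powers of $p$. So all these points lie in $p^\Z a$.
\end{proof}

\begin{lemma}\label{kappa}
Suppose \eqref{shape} holds and $e(A)\geqslant2$. Then $A$ is $p$-linear and $\kappa\in K$.
\end{lemma}
\begin{proof}
By \eqref{shape}, the function $g_P(a)=\ord_Ph_a$ respects all affine relations in $A$. So it extends to an affine function on the affine span of $A$. We claim that it extends to a linear function. This is clear if $0\in A$, or if $0$ is not in the affine span. Otherwise, suppose that $g_P(0)\neq0$.

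By (P2), there is a line $L$ through the origin such that $g_P$ vanishes on $A\setminus L$. As $g_P(0)\neq0$, every other line through the origin contains at most one point of $A$. If $a\in A\setminus L$ and $Q$ is a prime factor of $h_a$, then $g_Q$ is nonzero at $a$ and vanishes on the rest of $A$. So $a$ occurs in no affine relation. Therefore $B=A\cap L$ has excess at least $2$, that is, $\#B\geqslant4$.

We show that all $h_a$ with $a\in B$ have the same prime factors. An affine function on $L$ that is not identically zero vanishes at no more than one point. So if the assertion fails, there are a prime $Q$ and a point $a_0\in B$ such that $g_Q(a_0)=0$ and $g_Q(a)=\mu_a$ for all other $a\in B$. Let $Q'$ divide $h_{a_0}$. Then $g_{Q'}(a)=\mu_a$ for all but at most one $a\in B$. Hence $g_Q$ and $g_{Q'}$ agree at two points of $L$ but differ at $a_0$, which is impossible.

Thus for $a\in B$ the polynomial $h_a$ equals, up to a unit, the $g_P(a)$-th power of a fixed polynomial. Identify $L$ with $\Q$. Comparing Newton polytopes, we find a constant $\gamma$ with $g_P(a)=\gamma|a|$ for all $a\in B$. Two points of $B$ have the same sign, so $g_P(0)=0$. This contradiction proves the claim, and $A$ is $p$-linear by Lemma \ref{linear}.

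If $0\in A$, then $\kappa=1/h_0\in K$. Otherwise, since $A$ is affinely dependent, it contains points $a$ and $p^ra$ with $r\geqslant1$. The polynomials $h_{p^ra}$ and $h_a^{p^r}$ have the same divisor by the claim, and they have the same Newton polytope. So their ratio is a constant. By \eqref{shape} this ratio is $\kappa^{p^r-1}$, and therefore $\kappa\in K$.
\end{proof}

\begin{lemma}\label{glue}
Suppose that each of several translated supports satisfies \eqref{shape} with $\kappa\in K$. Then their union is $p$-linear.
\end{lemma}
\begin{proof}
For every $a$ in the union, $h_a$ is a constant multiple of $s^a$. So $a\mapsto\ord_Ph_a$ respects all linear relations, and Lemma \ref{linear} applies.
\end{proof}

\begin{theorem}\label{4-trans}
Suppose $e(A_i)\geqslant3$ for all $i$, $N\geqslant4$, and $\calA$ is not additive. Then $G_\calA$ is $4$-transitive.
\end{theorem}
\begin{proof}
By Corollary \ref{free} it suffices to show that all quadruples of distinct roots are free. Suppose not, and let $k$ be the smallest number such that some $(k+1)$-tuple $(S,t)$ of distinct roots is not free. By Proposition \ref{2-trans} we have $k\in\{2,3\}$. The tuple $S$ is free, hence generic. By Lemma \ref{spread} and Proposition \ref{secant}, a translate of each support satisfies \eqref{shape}. Lemmas \ref{kappa} and \ref{glue} now show that $\calA$ is additive.
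\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\calA$ is not additive, combine Theorems \ref{4-trans} and \ref{CFSG}. If $\calA$ is additive, then by Theorem \ref{additive}, proved independently in Section \ref{S:additive}, the group $G_\calA$ lies in $\AGL_d(q)$ or $\PGL_d(q)$. These groups are not $4$-transitive in degree greater than $5$.
\end{proof}

\begin{remark}\label{sharp}
Let $q\geqslant24$ be a power of $p$. The set $\{0,1,q,q+1\}$ has excess $2$. It has no $p$-linear translate, because the gaps between consecutive points of a $p$-linear subset of a line are monotone. The corresponding Galois group is $\PGL_2(q)$; see \cite{Rathmann,Kadets}. So Theorem \ref{main} fails for excess $2$.

It is also not enough that one support has large excess. Let $f_1$ have the nine monomials in $\{1,x,y\}\cdot\{1,x^q,y^q\}$, and let $f_2$ have the monomials $1,x,y$. Eliminating $y$ gives a general polynomial in $1,x,x^q,x^{q+1}$, so the group is again $\PGL_2(q)$. This shows that $3$-transitivity in Theorem \ref{short} cannot be improved.
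\end{remark}

\begin{remark}\label{alternating}
The alternating group does occur. Let $p\geqslant7$, $n=1$, and $A_1=\{0,1,p,2p,3p,4p\}$. The derivative of $f_1$ is a constant and its degree is even, so its discriminant is a square. The support is not additive, so $G_\calA=\Alt(\Omega)$ by Theorem \ref{main}.
\end{remark}

\section{Systems with short equations}\label{S:short}

Proposition \ref{secant} says nothing about supports of excess $0$ or $1$, for which $X_A$ is a linear space or a hypersurface. However, if the long equations already determine the point $t$, we can recover \eqref{shape} for the short ones. We use the notation of Section \ref{S:main} with $k=2$, and write $y$ for $y_2$.

\begin{lemma}\label{units}
Let $e_1,\dots,e_n$ be a basis of $M_\Q$ such that $s^{e_j}\in K^\times(1+\xi_jy^{e_j})$ with $\xi_j\in K^\times$ for all $j$. Let $A\subset M$ be a finite set with $\dim A\geqslant2$, and suppose that $s_A$ is proportional to $(1+wy^a)_{a\in A}$ for some $w\in\U^\times$. Then a translate of $A$ satisfies \eqref{shape} with $\kappa\in K$.
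\end{lemma}
\begin{proof}
Choose $m\geqslant1$ with $M\subset\bigoplus_j\Z e_j/m$. The locus of $(y^{e_j/m},s^{e_j/m})$ over $K$ is a curve in $\G_m^2$; let $Y_j$ be its normalization. Since $y$ is generic, these coordinates generate the function field of $Y=Y_1\times\dots\times Y_n$. The functions $y^{e_j}$, $s^{e_j}$, and $(s/y)^{e_j}$ are nonconstant on $Y_j$. So the three morphisms $y,\,s,\,s/y\colon Y\to T$ have finite fibers. The kernel $H\subset T$ of $M_A$ has codimension at least $2$. Hence none of the three morphisms maps a divisor of $Y$ into $H$.

For all $a,a'\in A$ we have
\[ s^{a-a'}=\frac{1+wy^a}{1+wy^{a'}}. \]
Solving for $w$ shows that it is a rational function on $Y$. A divisor on which $w$ has a zero is mapped into $H$ by $s$, and a divisor on which $w$ has a pole is mapped into $H$ by $s/y$. So $w$ is a unit on $Y$. The functions $1+wy^a$ all have the same zeros, and these are mapped into $H$ by $y$. So they are units too.

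By a theorem of Rosenlicht \cite{Rosenlicht}, a unit on a product of irreducible varieties is a product of units on the factors. Write $wy^a=\prod_j\varphi_j$ in this way. If two of the $\varphi_j$ were nonconstant, then $1+\prod_j\varphi_j$ would not be such a product. So each $wy^a$ depends on at most one factor of $Y$.

Fix $j$. The functions $wy^a$ cannot all depend on the factor $Y_j$, since then $M_A\subset\Q e_j$. So for some $a$ the $j$-th factor of $wy^a$ is constant. Thus the $j$-th factor of $w$ is a constant times a power of $y^{e_j/m}$. We conclude that $w=\zeta y^b$ with $\zeta\in K^\times$ and $b\in\bigoplus_j\Z e_j/m$, and that $A+b\subset\bigcup_j\Q e_j$.

The translate $A+b$ therefore satisfies \eqref{shape}. If $a\in(A+b)\cap\Q e_j$, then $\kappa=s^a/h_a$ is a function on $Y_j$. This happens for at least two indices $j$, so $\kappa$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{short}]
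Call a support long if its excess is at least $2$. Under either hypothesis there is a long support $A_i$. Suppose $G_\calA$ is not $3$-transitive. By Lemma \ref{curve} there are distinct roots $x_1,x_2,t$ with $r_i(x_1,x_2,t)=2$. By Lemma \ref{spread}, these roots are dependent for every support. By Proposition \ref{secant} and Lemma \ref{kappa}, every long support has a $p$-linear translate that satisfies \eqref{shape} with $\kappa\in K$. This contradicts (1).

Now assume (2). The translated long supports span $M_\Q$, so their union contains a basis $e_1,\dots,e_n$. This basis satisfies the hypothesis of Lemma \ref{units}. If some support is not long, then $n\geqslant2$, and that support has dimension at least $2$ by irreducibility. So Lemma \ref{units} applies to it. Thus every support has a translate satisfying \eqref{shape} with $\kappa\in K$. By Lemma \ref{glue} the tuple $\calA$ is additive, a contradiction.

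The last assertion of the theorem follows from Theorem \ref{CFSG}.
\end{proof}

\section{Additive systems}\label{S:additive}

In this section we prove Theorem \ref{additive}. After translating the supports and rescaling the basis by powers of $p$, we may assume that every $A_i$ lies in $\{0\}\cup\{p^re_j:r\geqslant0\}$. In the coordinates $X_j=x^{e_j}$ the system becomes
\begin{equation}\label{lifted}
P_i(X_1,\dots,X_n)+c_{i,0}=0,\qquad i=1,\dots,n,
\end{equation}
where each $P_i$ is an additive polynomial, and $c_{i,0}=0$ if $0\notin A_i$. Since $\calA$ is reduced, $M\subset\bigoplus_j\Z[1/p]\,e_j$. This inclusion gives a Galois equivariant surjection $(\overline F^\times)^n\to T(\overline F)$ with finite kernel
\[ Z=\{\lambda\in(\overline F^\times)^n:\text{for each $i$, $\lambda^a$ is independent of $a\in A_i$}\}. \]
The solutions of \eqref{lifted} with nonzero coordinates form the preimage of $\Omega$.

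\begin{lemma}\label{coordinates}
A solution of \eqref{lifted} with one zero coordinate is zero.
\end{lemma}
\begin{proof}
Suppose the set $J$ of vanishing coordinates of a solution $X$ is nonempty and proper. Let $I$ be the set of equations all of whose monomials vanish at $X$. Then $\rk M_I\leqslant\#J<n$. So $I$ is a proper subset, and irreducibility gives $\#I<\#J$. The point $X$ has transcendence degree at most $n-\#J$ over $K$, and it imposes $n-\#I$ independent linear conditions on $c$. Hence $\trdeg_KK(c)<E$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{additive}]
By Lemma \ref{coordinates} the set of solutions of \eqref{lifted} in $\overline F^{\,n}$ is finite. It is a coset of the group $W=\{X:P_1(X)=\dots=P_n(X)=0\}$. So $W$ is finite, and it is nonzero because $N\geqslant2$. It is a module over the subring
\[ \Lambda=\{\lambda\in\overline F^{\,n}:\text{for each $i$, $\lambda^a$ is independent of $a\in A_i\setminus\{0\}$}\} \]
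of $\overline F^{\,n}$. By irreducibility, the variables cannot be split into two nonempty groups so that each equation involves only one group. Hence an element of $\Lambda$ with one zero coordinate is zero. It follows that $\Lambda$ is a field. Since $W$ is finite and nonzero, $\Lambda$ is a finite field $\F_q$. In particular its elements are fixed by $\Aut(\overline F/F)$, which therefore acts $\F_q$-linearly on $W$. Put $d=\dim_{\F_q}W$.

If no $A_i$ contains $0$, then $Z=\Lambda^\times$ and $\Omega=\PP(W)$, so $G_\calA\subset\PGL_d(q)$. If some $A_i$ contains $0$, then an element of $Z$ lies in $\Lambda$ and has a coordinate equal to $1$, so $Z$ is trivial. In this case $\Omega$ is a coset of $W$, and $G_\calA\subset\AGL_d(q)$.

Now suppose $N>24$ and $e(A_i)\geqslant1$ for all $i$. A doubly transitive subgroup of $\PGL_d(q)$ contains $\PSL_d(q)$, unless $(d,q)=(4,2)$. For $d\geqslant3$ this is a theorem of Cameron and Kantor \cite{CameronKantor}. For $d=2$, the stabilizers of $0$ and $\infty$ have order divisible by $q$, so they contain the two unipotent subgroups that generate $\PSL_2(q)$. The exception $(4,2)$ is ruled out by $N>24$. Together with Proposition \ref{2-trans}, this settles the projective case.

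In the affine case, choose $i$ with $0\in A_i$. Let $F'$ be the algebraic closure of the field generated by all coefficients other than $c_{i,0}$. Since $c_{i,0}=-P_i(X)$ at a root, each root is transcendental over $F'$. By Lemma \ref{curve} all roots are then generic points of $C_i$ over $F'$, so they are conjugate over $F'(c_{i,0})$. Automorphisms over this field fix $W$ pointwise, so they act on $\Omega$ by translations. Thus $G_\calA$ contains all translations, and we are done if $d=1$.

Suppose $d\geqslant2$. Each $A_i$ is affinely dependent, so it has two nonzero points on one of the lines $\Q e_j$. Deleting $0$ from $A_i$ therefore does not change its affine span. Hence the tuple $(A_i\setminus\{0\})_i$ is irreducible, and it is reduced with respect to the lattice generated by its differences. By the first part of the proof its set of roots is $\PP(W)$. By Proposition \ref{2-trans} the linear part of $G_\calA$ is doubly transitive on $\PP(W)$, so its image in $\PGL_d(q)$ contains $\PSL_d(q)$. The group $\SL_d(q)$ is perfect because $q^d>24$. Taking commutators, we see that the linear part contains $\SL_d(q)$, and so $G_\calA\supset\ASL_d(q)$.
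\end{proof}

\end{document}
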